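\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\linspan}{\operatorname{span}}

\title[The prediction error bound for kernel EDMD]{A short proof of the prediction error bound\\ for kernel EDMD}
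\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kernel Extended Dynamic Mode Decomposition (kEDMD) learns the Koopman operator of a dynamical system from samples by inverting an empirical covariance operator on its $r$ leading eigendirections. Philipp, Schaller, Worthmann, Peitz, and N\"uske bounded the resulting prediction error for i.i.d.\ samples from a distribution that need not be invariant. We give a short proof of their theorem which avoids perturbation theory for eigenvectors and spectral projections. Its core is Parseval's identity, combined with an elementary inequality between true and empirical eigenvalues. The argument needs one spectral gap instead of $r$, bounds the estimation error in the Hilbert-Schmidt norm, and yields a smaller constant from half as many samples.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Extended Dynamic Mode Decomposition (EDMD, \cite{wkr}) builds a linear surrogate of a nonlinear system by fitting the Koopman operator on a dictionary of observables. In its kernel variant kEDMD \cite{wrk,ksm}, the dictionary is supplied by the data and lies in a Reproducing Kernel Hilbert Space (RKHS). Kernel matrices are badly conditioned, so only their $r$ largest eigenvalues are inverted. This truncation is the main obstacle in the error analysis, because it selects a subspace which itself depends on the data.

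Finite-data bounds for a fixed dictionary can be found in \cite{nueske23}. For kEDMD, Philipp, Schaller, Worthmann, Peitz, and N\"uske treated systems with an invariant measure in \cite{P24} and removed the invariance assumption in \cite{P25}. The main theorem of the latter paper, \cite[Theorem 4.2]{P25}, is the subject of this note. Its proof expands the estimator and its target in the respective eigenfunctions and refers to \cite{P24} for the comparison of the two expansions. There, the leading eigenpairs are matched one at a time by means of a bound of Davis-Kahan type \cite{dk}, and the $r$ contributions are summed. This requires all leading eigenvalues to be simple.

We are not aware of another proof of that theorem, but several results are related to it. A single spectral gap suffices for estimating the leading eigenspace of a covariance operator \cite{zb}. Kostic, Lounici, Novelli, and Pontil \cite{klnp} also need only one gap in their analysis of a Tikhonov-regularized version of the estimator. They work with an invariant measure and with regularity and decay conditions, and they combine a perturbation bound for spectral projections with two Bernstein inequalities. Olgu\'in, Osses, and Ram\'irez \cite{oor} state a bound for the untruncated estimator without any gap. It involves a coercivity constant of the covariance operator, which by compactness can be positive only on a finite-dimensional RKHS. For principal component regression in linear models, see \cite{hw} and the recent approach via Schur multipliers in \cite{kim}.

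In this note, we compare the two truncated inverses directly. We expand their difference in the true eigenbasis on one side and in the empirical eigenbasis on the other. This device is classical: it shows that Lipschitz functions of self-adjoint operators are Lipschitz in the Hilbert-Schmidt norm, see \cite{bs}. The version closest to ours is \cite[Lemma 7]{drt}, whose proof is attributed there to A.~Maurer. We also use the standard factorization of empirical covariance operators through sampling operators, see, e.g., \cite{kostic22}. Our contribution is the way in which the two fit together. The $L^2$-norm weights the expansion with the square roots of the true eigenvalues, and the factorization weights it with the square roots of the empirical ones. With both weights in place, the required estimate can be read off entry by entry.

\section{Summary of the key result}\label{s:summary}

Let $K^t$ be the Koopman operator and $\wh K_r^{m,t}$ its rank-$r$ kEDMD estimator from $m$ samples, both viewed as maps from the RKHS $\bH_\calY$ to $L^2(\calX;\mu)$. Let $\la_1\ge\la_2\ge\ldots$ be the Mercer eigenvalues of the kernel $k$ on $\calX$, let $\tau$ be their sum, and let $P_r$ be the projection onto the first $r$ Mercer eigenfunctions.

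\smallskip
\noindent\textbf{Main result: error bound under one spectral gap}, cf.\ Theorem \ref{t:main}. Let $\gamma_r := \frac12(\la_r-\la_{r+1})>0$, $\veps\in(0,\gamma_r)$, and $\delta\in(0,1)$. If $m\ge 4\|k\|_\infty^2\veps^{-2}\ln(4/\delta)$, then
\[
\|P_rK^t-\wh K_r^{m,t}\|_{HS}\,\le\,\Big(\frac1{\sqrt{\la_r}}+\frac{\sqrt\tau}{\gamma_r}\Big)\veps
\]
with probability at least $1-\delta$. If $K^t$ maps $\bH_\calY$ into the RKHS on $\calX$, a bound on the full error $K^t-\wh K_r^{m,t}$ follows.

\smallskip
Both assertions of \cite[Theorem 4.2]{P25}, with their original constants, are immediate consequences, see Corollary \ref{c:original}. Beyond basic Hilbert space theory, we quote only Weyl's eigenvalue inequality and a tail bound for sums of independent random vectors. No result of \cite{P24,P25} is used.

Section \ref{s:setting} fixes the notation, and Section \ref{s:bound} contains the entire proof.

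\section{Setting}\label{s:setting}

We adopt the framework of \cite{P25} and recall the dynamics (Section \ref{ss:koopman}), the kernel spaces (Section \ref{ss:rkhs}), and the estimator (Section \ref{ss:kedmd}). All Hilbert spaces are real. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}\ge\|\cdot\|$ is the Hilbert-Schmidt norm. The rank-one operator $u\otimes v := \ip{\,\cdot\,}{v}u$ satisfies $\|u\otimes v\|_{HS}=\|u\|\|v\|$.

\subsection{Dynamics and Koopman operator}\label{ss:koopman}
Fix $t>0$ and let $\rho_t$ be the transition kernel of a stochastic differential equation
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\]
on $\R^d$ with Lipschitz coefficients, where $\sigma\equiv0$ is allowed. Let $\calX\subset\R^d$ be compact and $\calY\supset\calX$ closed with $\rho_t(x,\calY)=1$ for all $x\in\calX$, and let $\mu$ be a finite Borel measure on $\calY$ with $\mu(\calX)=1$. The Koopman operator acts on bounded measurable functions $\psi:\calY\to\R$ by
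\[
(K^t\psi)(x)=\int_\calY\psi(y)\,\rho_t(x,dy),\qquad x\in\calX.
\]
In \cite{P25}, a further condition on $\mu$ serves to extend $K^t$ to $L^2(\calY;\mu)$. We do not need it.

\subsection{Kernel spaces and covariance operators}\label{ss:rkhs}
Let $k$ be a bounded, continuous, symmetric, and positive definite kernel on $\calY$. Put $\vphi(y)=k(y,y)$ and
\[
\kappa:=\|k\|_\infty,\qquad \tau:=\|\vphi\|_{1,\calX}=\int_\calX\vphi\,d\mu,\qquad \|\vphi\|_{1,\calY}:=\int_\calY\vphi\,d\mu,
\]
so that $\tau\le\kappa$ and $\tau\le\|\vphi\|_{1,\calY}$. The kernel generates separable RKHSs $\bH_\calX$ and $\bH_\calY$ of functions on $\calX$ and $\calY$, respectively. Their feature maps $\Phi_\calX$ and $\Phi_\calY$ are given by $x\mapsto k(x,\cdot)$. For $\psi\in\bH_\calY$ and $y\in\calY$ we have
\begin{equation}\label{e:rep}
\psi(y)=\ip{\psi}{\Phi_\calY(y)},\qquad \|\Phi_\calY(y)\|^2=\vphi(y),\qquad |\psi(y)|\le\sqrt\kappa\,\|\psi\|,
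\end{equation}
and likewise on $\calX$. In particular, $K^t$ is bounded from $\bH_\calY$ to $L^2(\calX;\mu)$. Unless indicated otherwise, we regard it as an operator between these spaces.

Let $S:\bH_\calX\to L^2(\calX;\mu)$ be the inclusion, whose adjoint is $S^*g=\int_\calX g(x)\Phi_\calX(x)\,d\mu(x)$. We assume that $S$ and $S^*$ are injective, which is part of the compatibility assumptions in \cite{P25}. Every orthonormal basis (ONB) $(h_i)$ of $\bH_\calX$ satisfies $\sum_ih_i(x)^2=\vphi(x)$, so $\|S\|_{HS}^2=\tau$. The singular value decomposition of $S$ therefore provides ONBs $(f_i)$ of $\bH_\calX$ and $(e_i)$ of $L^2(\calX;\mu)$, the Mercer bases, such that
\begin{equation}\label{e:svd}
Sf_i=\sqrt{\la_i}\,e_i,\qquad S^*e_i=\sqrt{\la_i}\,f_i,\qquad \la_1\ge\la_2\ge\ldots>0,\qquad\sum_i\la_i=\tau.
\end{equation}
By $P_r$ we denote the orthogonal projection in $L^2(\calX;\mu)$ onto $\linspan\{e_1,\ldots,e_r\}$.

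Let $(x,y)$ be a random pair with law $\rho_t(x,dy)\,d\mu(x)$ on $\calX\times\calY$. The covariance and cross-covariance operators are
\[
C_\calX:=\bE[\Phi_\calX(x)\otimes\Phi_\calX(x)]=S^*S,\qquad
C_{\calX\calY}:=\bE[\Phi_\calX(x)\otimes\Phi_\calY(y)]=S^*K^t,
\]
where the factorizations follow from \eqref{e:rep} and the formula for $S^*$. By \eqref{e:svd}, the truncated inverse $G:=\sum_{i\le r}\la_i^{-1}f_i\otimes f_i$ of $C_\calX$ satisfies
\begin{equation}\label{e:G}
SGS^*=P_r\qquad\text{and}\qquad\|SG\|=\la_r^{-1/2}.
\end{equation}

\subsection{Data and the kEDMD estimator}\label{ss:kedmd}
The data $(x_\ell,y_\ell)$, $\ell=1,\ldots,m$, are independent copies of $(x,y)$. Define sampling operators from $\bH_\calX$ and $\bH_\calY$ to the Euclidean space $\R^m$ by
\[
\wh S_\calX h:=m^{-1/2}\big(h(x_\ell)\big)_{\ell=1}^m\qquad\text{and}\qquad
\wh S_\calY\psi:=m^{-1/2}\big(\psi(y_\ell)\big)_{\ell=1}^m.
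\]
From \eqref{e:rep} we get $\|\wh S_\calY\|\le\sqrt\kappa$ and $\wh S_\calX^*v=m^{-1/2}\sum_\ell v_\ell\Phi_\calX(x_\ell)$. Hence, the empirical covariance operators factor as
\begin{equation}\label{e:factor}
\begin{aligned}
\wh C_\calX&:=\frac1m\sum_{\ell=1}^m\Phi_\calX(x_\ell)\otimes\Phi_\calX(x_\ell)=\wh S_\calX^*\wh S_\calX,\\
\wh C_{\calX\calY}&:=\frac1m\sum_{\ell=1}^m\Phi_\calX(x_\ell)\otimes\Phi_\calY(y_\ell)=\wh S_\calX^*\wh S_\calY.
\end{aligned}
\end{equation}
Since $\wh C_\calX$ is non-negative and of finite rank, $\bH_\calX$ has an ONB $(\wh f_j)$ of eigenvectors of $\wh C_\calX$ with eigenvalues $\wh\la_1\ge\wh\la_2\ge\ldots\ge0$. The kEDMD estimator is
\begin{equation}\label{e:est}
\wh K_r^{m,t}:=S\wh G\,\wh C_{\calX\calY},\qquad\text{where}\qquad
\wh G:=[\wh C_\calX]_r^\dagger=\sum_{j\le r,\ \wh\la_j>0}\wh\la_j^{-1}\,\wh f_j\otimes\wh f_j.
\end{equation}
This is the estimator of \cite{P25}, where the inclusion $S$ is left implicit.

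\section{Bound on the kEDMD prediction error}\label{s:bound}

We begin with the concentration of the empirical covariance operators. It rests on the Hilbert space form of the Chernoff bound \cite[Theorem 3.1]{pinelis}: if $\xi_1,\ldots,\xi_m$ are independent, centered, and bounded random vectors in a separable Hilbert space, then for all $a,s>0$,
\begin{equation}\label{e:pinelis}
\bP\Big(\Big\|\sum_{\ell=1}^m\xi_\ell\Big\|\ge a\Big)\,\le\,2\exp\Big(-sa+\sum_{\ell=1}^m\bE\big[e^{s\|\xi_\ell\|}-1-s\|\xi_\ell\|\big]\Big).
\end{equation}

\begin{prop}\label{p:conc}
For $\eta\in(0,\tau]$, each of the inequalities
\begin{equation}\label{e:event}
\|C_{\calX\calY}-\wh C_{\calX\calY}\|_{HS}\le\eta\qquad\text{and}\qquad\|C_\calX-\wh C_\calX\|_{HS}\le\eta
\end{equation}
fails with probability at most $2\exp\big(-\frac{m\eta^2}{4\kappa\tau}\big)$.
\end{prop}
\begin{proof}
Put $Z_\ell=\Phi_\calX(x_\ell)\otimes\Phi_\calY(y_\ell)$ and $\xi_\ell=Z_\ell-\bE Z_\ell$. Since $\|Z_\ell\|_{HS}^2\le\kappa\vphi(x_\ell)\le\kappa^2$, we have $\|\xi_\ell\|_{HS}\le2\kappa$ and $\bE\|\xi_\ell\|_{HS}^2\le\bE\|Z_\ell\|_{HS}^2\le\kappa\tau$. Apply \eqref{e:pinelis} in the space of Hilbert-Schmidt operators with $a=m\eta$ and $s=\eta/(2\kappa\tau)$. As $s\|\xi_\ell\|_{HS}\le1$ and $e^u-1-u\le u^2$ on $[0,1]$, the exponent is at most $-sm\eta+ms^2\kappa\tau=-m\eta^2/(4\kappa\tau)$. For the second inequality, take $Z_\ell=\Phi_\calX(x_\ell)\otimes\Phi_\calX(x_\ell)$ instead.
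\end{proof}

The next lemma is deterministic. It replaces the comparison of eigenfunctions.

\begin{lem}\label{l:key}
Let $\gamma_r:=\frac12(\la_r-\la_{r+1})>0$. If $\|C_\calX-\wh C_\calX\|\le\gamma_r$, then
\[
\|S(G-\wh G)\wh S_\calX^*\|_{HS}\,\le\,\gamma_r^{-1}\|C_\calX-\wh C_\calX\|_{HS}.
\]
\end{lem}
\begin{proof}
Weyl's inequality for non-negative compact operators \cite[Chapter II, \S2]{gk} states that $|\la_j-\wh\la_j|\le\|C_\calX-\wh C_\calX\|$ for all $j$. Hence,
\begin{equation}\label{e:sep}
\la_r-\wh\la_{r+1}\ge\gamma_r\qquad\text{and}\qquad\wh\la_r-\la_{r+1}\ge\gamma_r.
\end{equation}
In particular, $\la_r,\wh\la_r\ge\gamma_r$. Write $Gf_i=g_if_i$ and $\wh G\wh f_j=\wh g_j\wh f_j$, so that $g_i=1/\la_i$ and $\wh g_i=1/\wh\la_i$ for $i\le r$, while $g_i=\wh g_i=0$ for $i>r$. We claim that
\begin{equation}\label{e:scalar}
\la_i\wh\la_j\,(g_i-\wh g_j)^2\,\le\,\gamma_r^{-2}(\la_i-\wh\la_j)^2\qquad\text{for all }i,j.
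\end{equation}
\begin{itemize}
\item If $i,j\le r$, the left-hand side equals $(\la_i-\wh\la_j)^2/(\la_i\wh\la_j)$, and $\la_i\wh\la_j\ge\gamma_r^2$.
\item If $i\le r<j$ or $j\le r<i$, it equals $\wh\la_j/\la_i$ or $\la_i/\wh\la_j$, respectively. By \eqref{e:sep}, this is at most $1$, and the right-hand side is at least $1$.
\item If $i,j>r$, it vanishes.
\end{itemize}
This proves \eqref{e:scalar}. With $w_{ij}:=\ip{f_i}{\wh f_j}$, self-adjointness gives
\[
\ip{(G-\wh G)f_i}{\wh f_j}=(g_i-\wh g_j)w_{ij}\qquad\text{and}\qquad
\ip{(C_\calX-\wh C_\calX)f_i}{\wh f_j}=(\la_i-\wh\la_j)w_{ij}.
\]
Now pass to the adjoint and use $S^*e_i=\sqrt{\la_i}f_i$ and $\|\wh S_\calX h\|^2=\ip{\wh C_\calX h}{h}=\sum_j\wh\la_j\ip{h}{\wh f_j}^2$. By \eqref{e:scalar} and Parseval's identity,
\begin{align*}
\|S(G-\wh G)\wh S_\calX^*\|_{HS}^2
&=\sum_i\|\wh S_\calX(G-\wh G)S^*e_i\|^2
=\sum_{i,j}\la_i\wh\la_j(g_i-\wh g_j)^2w_{ij}^2\\
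&\le\gamma_r^{-2}\sum_{i,j}(\la_i-\wh\la_j)^2w_{ij}^2
=\gamma_r^{-2}\|C_\calX-\wh C_\calX\|_{HS}^2.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{t:main}
Let $r\in\N$ be such that $\la_{r+1}<\la_r$, and put
\[
\gamma_r=\frac{\la_r-\la_{r+1}}2\qquad\text{and}\qquad c_r'=\frac1{\sqrt{\la_r}}+\frac{\sqrt\tau}{\gamma_r}.
\]
Let $\veps\in(0,\gamma_r)$, $\delta\in(0,1)$, and $m\ge4\kappa^2\veps^{-2}\ln(4/\delta)$. Then, with probability at least $1-\delta$,
\begin{equation}\label{e:main1}
\|P_rK^t-\wh K_r^{m,t}\|_{HS}\,\le\,c_r'\veps.
\end{equation}
If $K^t\bH_\calY\subset\bH_\calX$, then on the same event
\begin{equation}\label{e:main2}
\|K^t-\wh K_r^{m,t}\|_{\bH_\calY\to L^2(\calX;\mu)}\,\le\,\sqrt{\la_{r+1}}\,\|K^t\|_{\bH_\calY\to\bH_\calX}+c_r'\veps.
\end{equation}
\end{thm}
\begin{proof}
Set $\eta=\veps\sqrt{\tau/\kappa}$. Then $\eta\le\veps<\gamma_r\le\tau$ and $m\eta^2/(4\kappa\tau)=m\veps^2/(4\kappa^2)\ge\ln(4/\delta)$. By Proposition \ref{p:conc}, the two inequalities in \eqref{e:event} hold simultaneously with probability at least $1-\delta$. Assume that they do. We have $P_rK^t=SGS^*K^t=SGC_{\calX\calY}$ by \eqref{e:G}, so \eqref{e:factor} and \eqref{e:est} yield
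\[
P_rK^t-\wh K_r^{m,t}=SG\,(C_{\calX\calY}-\wh C_{\calX\calY})+S(G-\wh G)\wh S_\calX^*\,\wh S_\calY.
\]
From $\|SG\|=\la_r^{-1/2}$, Lemma \ref{l:key}, and $\|\wh S_\calY\|\le\sqrt\kappa$ we obtain
\[
\|P_rK^t-\wh K_r^{m,t}\|_{HS}\,\le\,\frac\eta{\sqrt{\la_r}}+\frac{\eta\sqrt\kappa}{\gamma_r}\,\le\,c_r'\veps.
\]
Now let $K^t\bH_\calY\subset\bH_\calX$. As $S$ is injective, $K^t=ST$ for a unique linear map $T:\bH_\calY\to\bH_\calX$. This map is closed, hence bounded, and $\|T\|=\|K^t\|_{\bH_\calY\to\bH_\calX}$ by definition. By \eqref{e:svd},
\[
\|K^t-P_rK^t\|\le\|(I-P_r)S\|\,\|T\|=\sqrt{\la_{r+1}}\,\|T\|,
\]
and \eqref{e:main2} follows from the triangle inequality.
\end{proof}

It remains to check that this covers the original statement.

\begin{cor}[{\cite[Theorem 4.2]{P25}}]\label{c:original}
Let $r\in\N$, suppose that $\la_{j+1}<\la_j$ for $j=1,\ldots,r$, and put
\[
\delta_r=\min_{j=1,\ldots,r}\frac{\la_j-\la_{j+1}}2\qquad\text{and}\qquad
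c_r=\frac1{\sqrt{\la_r}}+\frac{r+1}{\delta_r\la_r}(1+\|\vphi\|_{1,\calY})\|\vphi\|_{1,\calX}^{1/2}.
\]
Let $\veps\in(0,\delta_r)$, $\delta\in(0,1)$, and $m\ge\max\{r,\,8\|k\|_\infty^2\veps^{-2}\ln(4/\delta)\}$. Then the bound
\[
\|P_rK^t-\wh K_r^{m,t}\|_{\bH_\calY\to L^2(\calX;\mu)}\,\le\,c_r\veps
\]
holds with probability at least $1-\delta$. In the case $K^t\bH_\calY\subset\bH_\calX$, so does the bound
\[
\|K^t-\wh K_r^{m,t}\|_{\bH_\calY\to L^2(\calX;\mu)}\,\le\,\sqrt{\la_{r+1}}\,\|K^t\|_{\bH_\calY\to\bH_\calX}+c_r\veps.
\]
\end{cor}
\begin{proof}
Theorem \ref{t:main} applies because $\delta_r\le\gamma_r$. Moreover, $r\la_r\le\tau\le\|\vphi\|_{1,\calY}$ by \eqref{e:svd}, and thus
\[
c_r\,\ge\,\frac1{\sqrt{\la_r}}+r(r+1)\frac{\sqrt\tau}{\delta_r}\,\ge\,c_r'.\qedhere
\]
\end{proof}

\begin{rem}
{\bf (a)} The last display shows that the gap-dependent part of the constant improves by a factor of at least $r(r+1)$.

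\smallskip\noindent
{\bf (b)} Proposition \ref{p:conc} is an inequality of Bernstein type, whereas \cite{P25} uses Hoeffding's inequality from the same source \cite{pinelis}. The variance bound lets us trade the factor $\sqrt\kappa$, which comes from $\wh S_\calY$ and does not occur in $c_r$, for $\sqrt\tau$. If $\vphi$ is constant, as for the Gaussian kernel, then $\kappa=\tau$, and Hoeffding's inequality is enough for Corollary \ref{c:original}.

\smallskip\noindent
{\bf (c)} Independence of the data enters only through Proposition \ref{p:conc}. For arbitrary data with $\|C_\calX-\wh C_\calX\|\le\gamma_r$, the proof of Theorem \ref{t:main} gives
\[
\|P_rK^t-\wh K_r^{m,t}\|_{HS}\,\le\,\frac1{\sqrt{\la_r}}\|C_{\calX\calY}-\wh C_{\calX\calY}\|_{HS}+\frac{\sqrt\kappa}{\gamma_r}\|C_\calX-\wh C_\calX\|_{HS}.
\]
For bounded kernels, this can equally be combined with the covariance estimates for ergodic sampling in \cite{P24}.
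\end{rem}

\end{document}
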